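# A necessary and sufficient condition for uniform $W^{2,p}$ estimates in homogenization of fully nonlinear elliptic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a periodic, uniformly elliptic operator $F$, we prove that solutions of $F(D^2u,x/\varepsilon)=f$ satisfy large-scale $W^{2,p}$ estimates uniformly in $\varepsilon$ if and only if the effective equation has interior $W^{2,p}$ estimates with the same exponent. This replaces the VMO hypothesis in a theorem of S. Kim by the optimal one. The estimate holds on the whole domain, including the boundary layer, and for a larger class of domains. We also prove it in stationary ergodic media, with no mixing assumption.

## 1. Introduction

### 1.1. Setting

Let $n\ge2$. Let $\mathcal S^n$ be the symmetric matrices with the operator norm, and $\mathcal P^\pm$ the Pucci operators with constants $\lambda\le\Lambda$. Let $\mathcal E$ be the set of $G:\mathcal S^n\to\mathbb R$ such that
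$$G(0)=0,\qquad \mathcal P^-(M-M')\le G(M)-G(M')\le\mathcal P^+(M-M').$$
We study continuous viscosity solutions of
$$F(D^2u,x/\varepsilon)=f\quad\text{in }\Omega. \tag{1.1}$$
Here $\Omega$ is bounded and open, $F$ is continuous, $F(\cdot,y)\in\mathcal E$ for all $y$, and $f\in C(\Omega)\cap L^p(\Omega)$. Throughout, $p_0<p<\infty$, where $p_0=p_0(n,\lambda,\Lambda)\in[n/2,n)$ is Escauriaza's exponent [Es].

We call $F$ a *periodic operator* if it is $\mathbb Z^n$-periodic in $y$ and its effective operator $\bar F$ is well defined. This means that for each $M$ there is exactly one constant $\bar F(M)$ for which $F(M+D^2w,y)=\bar F(M)$ has a periodic solution. This is the framework of [Ev] and [K, Lemma 2.1].

For a function $\rho\ge0$, the size of the Hessian above scale $\rho$ is
$$H^\rho u(x)=\inf\Big\{t:\ \text{for some affine }\ell,\ \ |u(y)-\ell(y)|\le\tfrac t2\big(|y-x|^2+\rho(x)^2\big)\ \ \forall y\in\Omega\Big\}.$$

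### 1.2. Previous results

The best general result I know is due to Kim [K, Theorem 1.1]. It makes two assumptions.

* The equation $\bar F(D^2v)=0$ has interior VMO estimates for $D^2v$, with a fixed modulus.
* The boundary is locally flattened by $C^1\cap W^{2,m}$ diffeomorphisms, where $m=n$ if $p<n$, $m>n$ if $p=n$, and $m=p$ if $p>n$.

Its conclusion is a uniform $L^p$ bound for $H^\varepsilon u$ on $\{\operatorname{dist}(\cdot,\partial\Omega)>\varepsilon\}$. Under further small-scale hypotheses it bounds $D^2u$ in $L^p(\Omega)$.

Uniform estimates for linear equations go back to Avellaneda and Lin [AL]. Kim and Lee [KL] proved uniform $C^{1,\alpha}$ and $C^{1,1}$ estimates for a class of nonlinear operators. Sprekeler and Tran [ST] recently obtained uniform $W^{2,p}$ bounds for Isaacs equations under a Cordes condition. For equations without rapid oscillation, see [C, Es, W] and Li and Zhang [LiZ], who assume only $W^{2,q}$ estimates for the frozen operators.

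In random media, large-scale Calderón–Zygmund estimates are known in divergence form [AD]. Large-scale $C^{1,1}$ estimates are known for linear nondivergence equations with finite range of dependence [ArL].

### 1.3. New results

Write $G\in\mathcal E_p(\kappa)$ if $G\in\mathcal E$ and every solution $v\in C(\overline{B_1})$ of $G(D^2v)=0$ in $B_1$ satisfies
$$\|D^2v\|_{L^p(B_{1/2})}\le\kappa\|v\|_{L^\infty(B_1)}.$$

Call $\Omega$ a *$(p,\delta,R)$-domain* if $\Omega=\{\Phi>0\}$ for some $\Phi\in W^{2,p}_{\rm loc}(\mathbb R^n)$ such that
$$\sup_{B_r(z)}|\Phi|\ge r\qquad(z\in\partial\Omega,\ 0<r\le R),\tag{1.2}$$
$$\big\||D^2\Phi|\,\varphi\big\|_{p}\le\delta\big(\|D\varphi\|_p+R^{-1}\|\varphi\|_p\big)\qquad(\varphi\in W^{1,p}(\mathbb R^n)).\tag{1.3}$$
Condition (1.3) is modelled on the multiplier conditions of Maz'ya and Shaposhnikova [MS] for linear equations. Boundary data $g$ always lie in $W^{2,p}_{\rm loc}(\mathbb R^n)$, with $D^2g\in L^p(\mathbb R^n)$.

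**Theorem A.** *There is $\delta=\delta(n,\lambda,\Lambda,p)>0$ such that the following are equivalent for every periodic operator $F$.*

*(a) $\bar F\in\mathcal E_p(\kappa)$ for some $\kappa$.*

*(b) There is $C$ such that, for all $\varepsilon>0$, every solution of (1.1) in $B_1$ satisfies*
$$\|H^\varepsilon u\|_{L^p(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+\|f\|_{L^p(B_1)}\big).$$

*(c) For every $(p,\delta,R)$-domain $\Omega$ there is $C$ such that, for all $\varepsilon>0$, every solution $u\in C(\overline\Omega)$ of (1.1) with $u=g$ on $\partial\Omega$ satisfies*
$$\|H^\varepsilon u\|_{L^p(\Omega)}\le C\big(\|f\|_{L^p(\Omega)}+\|D^2g\|_{L^p(\mathbb R^n)}\big).$$

*Under (a), the constants depend only on $n,\lambda,\Lambda,p,\kappa$ and, in (c), on $\operatorname{diam}\Omega/R$. The exponents $p>p_0$ for which these statements hold form an open interval $(p_0,p^*)$, possibly empty or unbounded.*

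**Theorem B (full Hessian).** *Assume (a). Assume also that $F(\cdot,y)\in\mathcal E_p(\kappa)$ for all $y$, and that*
$$|B|^{-2}\int_B\int_B|F(M,y)-F(M,z)|\,dy\,dz\le\omega(r)|M|$$
*for all balls $B$ of radius at most $r$, where $\omega(0+)=0$. Then (c) holds with $H^0u$, and with $|D^2u|$, in place of $H^\varepsilon u$. The constant depends also on $\omega$.*

**Theorem C (random media).** *Let $F$ be a stationary ergodic random operator with $F(\cdot,y)\in\mathcal E$. Suppose $F$ is positively $1$-homogeneous in $M$ and*
$$|F(M,y)-F(M,z)|\le L_0|M||y-z|\tag{1.4}$$
*for some $L_0$. Suppose its effective operator [CSW] lies in $\mathcal E_p(\kappa)$. Then there is a stationary, almost surely finite, $1$-Lipschitz field $\chi\ge1$ such that, almost surely, (b) and (c) hold with $H^\varepsilon$ replaced by $H^{\rho}$, where $\rho(x)=\varepsilon\chi(x/\varepsilon)$. The constants are deterministic and have the same dependence as in Theorem A.*

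Theorem C applies for every $p>p_0$ to linear and Bellman operators, by the Evans–Krylov theorem. By Nirenberg's theorem, it also applies for every $p>p_0$ to Isaacs operators in the plane.

Section 7 shows that Kim's hypotheses imply ours. It also shows that (a) can hold for every finite $p$ while the VMO hypothesis fails, and that for $p<n$ our domains need not be $C^1$.

### 1.4. Method

We use homogenization only through an approximate comparison principle with quadratic polynomials. A limit of solutions is twice differentiable almost everywhere. Near such a point, a contact-set lemma bounds the large-scale Hessians of the approximating solutions outside a set of arbitrarily small density. By compactness, no modulus of twice differentiability is needed. This is what removes the VMO hypothesis.

Comparison with quadratics above a given scale comes from Caffarelli–Souganidis [CS] and De Silva–Savin [DS]. Lemma 3.1 is a variable-scale version of the contact-set estimate in [DS, §3]. The level-set iteration follows [C, CP]. The compactness argument of Lemma 5.1 follows [LZ], and the use of a Lipschitz minimal radius follows [GNO].

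## 2. Coarse solutions

Fix $s=(p_0+p)/2$. Unless stated otherwise, constants depend only on $n,\lambda,\Lambda,p$. We extend $f$ by zero outside $\Omega$ and put $d=\operatorname{dist}(\cdot,\partial\Omega)$. For a ball $B$ of radius $r$, let
$$[h]_B=\Big(\frac1{|B|}\int_B|h|^s\Big)^{1/s},\qquad e(u;B)=r^{-2}\min_{\ell\text{ affine}}\|u-\ell\|_{L^\infty(\Omega\cap B)}.$$
Define the maximal functions
$$\mathcal Mh(x)=\sup_{B\ni x}[h]_B,\qquad N^\rho u(x)=\sup_{r\ge\rho(x),\ r>0}e(u;B_r(x)).$$
The operator $\mathcal M$ is of weak type $(s,s)$ and is bounded on $L^q$ for $q>s$. Also $N^\rho u\le K^2N^{K\rho}u$ for $K\ge1$.

For continuous $f\ge0$, we write $u\in S(f)$ if $\mathcal P^-(D^2u)\le f$ and $\mathcal P^+(D^2u)\ge-f$. We use the following known facts, in which $B$ has radius $r$.

**(F1)** [Es, CCKS] If $O\subset B$ is open, $u\in C(\overline O)$, and $\mathcal P^+(D^2u)\ge-f$ in $O$, then $\sup_Ou\le\sup_{\partial O}u+Cr^2[f1_O]_B$.

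**(F2)** [Es] If $0\le u\in S(f)$ in $B$, then $\sup_{\frac58B}u\le C(\inf_{\frac58B}u+r^2[f]_B)$. Functions in $S(f)$ satisfy the corresponding interior Hölder estimate.

**(F3)** [SS, Lemma 4.1], [LZ, Lemma 2.2] Let $G\in\mathcal E$. If $G(D^2v)=0$ and $|v|\le1$ in $B_1^+$, and $v$ vanishes continuously on $\{x_n=0\}$, then $|v-ax_n|\le C|x|^2$ in $B_{1/2}^+$ for some $|a|\le C$. No convexity is needed.

**(F4)** Since $s>n/2$, a function $v\in W^{2,s}(B)$ has a second-order Taylor expansion almost everywhere, and $\min_\ell\|v-\ell\|_{L^\infty(B)}\le Cr^2[D^2v]_B$.

**(F5)** [IL], [CC, Proposition 4.14] Under (1.4), the comparison principle holds, and the Dirichlet problem in a ball with continuous data is uniquely solvable. The modulus of continuity of the solution depends only on the ball, the data and $n,\lambda,\Lambda$.

**Lemma 2.1.**

*(i) $N^\rho u\le H^\rho u$. Conversely, suppose that $\rho>0$ and that $\Omega\cap B_r(x)$ contains a ball of radius $c_0r$ whenever $x\in\Omega$ and $r\le\operatorname{diam}\Omega$. Then $H^\rho u\le C(c_0)N^\rho u$.*

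*(ii) If $u_k\to v$ uniformly, the constants $\rho_k$ tend to $0$, and $O\subset\Omega$ is open, then $\|D^2v\|_{L^p(O)}\le C\liminf_k\|N^{\rho_k}u_k\|_{L^p(O)}$.*

*Proof.* (i) The first inequality is immediate. For the second, let $N=N^\rho u(x)$ and $r_j=2^j\rho(x)$, and let $\ell_j$ be optimal for $e(u;B_{r_j}(x))$. Given $y\in\Omega$, let $J\ge0$ be the least index with $|y-x|<r_J$.

For $j<J$, we have $|\ell_{j+1}-\ell_j|\le5Nr_j^2$ on a ball of radius $c_0r_j$ inside $B_{r_j}(x)$. Hence $|\ell_{j+1}-\ell_j|(y)\le CNr_jr_J$. Summing,
$$|u-\ell_0|(y)\le CNr_J^2\le CN\big(|y-x|^2+\rho(x)^2\big).$$

(ii) We have $N^0v\le\liminf N^{\rho_k}u_k$ pointwise, and $|v(x+z)+v(x-z)-2v(x)|\le C|z|^2N^0v(x)$. By Fatou's lemma, the second difference quotients of $v$ satisfy the required $L^p$ bound. ∎

**Lemma 2.2.** *The class $\mathcal E_p(\kappa)$ is compact under locally uniform convergence. It is invariant under $G\mapsto G^\mu:=\mu^{-1}G(\mu\,\cdot)$ for $\mu>0$. Moreover, $\mathcal E_p(\kappa)\subset\mathcal E_q(\kappa')$ for some $q>p$ and $\kappa'$ depending only on $n,p,s,\kappa$.*

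*Proof.* The invariance is clear, and $\mathcal E$ is compact. Suppose $G_k\in\mathcal E_p(\kappa)$, $G_k\to G$, and $G(D^2v)=0$. By (F5) and stability, the solutions for $G_k$ with the boundary values of $v$ converge uniformly to $v$. So $v$ inherits the estimate.

Now let $G\in\mathcal E_p(\kappa)$ and $G(D^2v)=0$. Scaling, subtraction of affine functions and (F4) give
$$\Big(\frac1{|B|}\int_B|D^2v|^p\Big)^{1/p}\le C\kappa\,[D^2v]_{2B}$$
whenever $2B$ is compactly contained in the domain. Since $s<p$, Gehring's lemma [G, Chapter 6] gives the last claim. ∎

For $G\in\mathcal E$, $\tau>0$ and a ball $B$ of radius $r$, we define the *defect* $\operatorname{def}_{G,\tau}(u;B)$. It is the least $\gamma\ge0$ such that
$$\begin{aligned}
G(D^2P)\ge0&\ \Longrightarrow\ \max_{\overline{B'}}(P-u)\le\max_{\partial B'}(P-u)+\gamma r^2,\\
G(D^2P)\le0&\ \Longrightarrow\ \max_{\overline{B'}}(u-P)\le\max_{\partial B'}(u-P)+\gamma r^2
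\end{aligned}$$
for all balls $B'\subset B$ with $\overline{B'}\subset\Omega$ and all quadratic polynomials $P$ with $|D^2P|\le\tau$.

The defect is unchanged by adding affine functions to $u$ and by the scaling $u\mapsto r^{-2}u(x_0+r\,\cdot)$. Also
$$\operatorname{def}_{G^\mu,\tau/\mu}(u/\mu;B)=\mu^{-1}\operatorname{def}_{G,\tau}(u;B).$$

**Lemma 2.3.** *Suppose that $u_k\to v$ locally uniformly in an open set $O\subset B$, where each compact subset of $O$ eventually lies in the domain of $u_k$. If $G_k\to G$, $\tau_k\to\infty$ and $\operatorname{def}_{G_k,\tau_k}(u_k;B)\to0$, then $G(D^2v)=0$ in $O$.*

*Proof.* Suppose $P-v$ has a strict local maximum at $x$ and $G(D^2P)>0$. Then $G_k(D^2P)\ge0$ for large $k$. Passing to the limit in the first implication on a small ball around $x$ contradicts strictness. The other inequality is symmetric. ∎

**Definition.** Let $\rho$ be $1$-Lipschitz with $\inf\rho>0$, and let $r_*>0$. A ball $B_r(x)$ is *admissible* if $x\in\Omega$ and $\rho(x)\le r<r_*$.

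We call $u$ an *$\eta$-coarse solution with source $f\ge0$ between the scales $\rho$ and $r_*$* if $u\in S(f)$ in $\Omega$ and the following holds. For every admissible $B$ and every $\tau>0$, there are $G\in\mathcal E_p(\kappa)$ and $h\ge0$ such that
$$[h]_B\le\eta\tau,\qquad \operatorname{def}_{G,\tau}(u;B')\le[h+f]_{B'}\quad\text{for all admissible }B'\subset B.\tag{2.1}$$

The estimates in Theorems A–C all follow from the next result.

**Theorem 2.4.** *There are $\delta>0$ depending only on $n,\lambda,\Lambda,p$, and $\eta,C>0$ depending also on $\kappa$, with the following property. Let $u$ be an $\eta$-coarse solution with source $f$ between $\rho$ and $r_*$.*

*(i) If $\Omega=B_1$ and $r_*=1$, then $\|N^\rho u\|_{L^p(B_{1/2})}\le C(\|u\|_\infty+\|f\|_p)$.*

*(ii) If $\Omega$ is a $(p,\delta,1)$-domain, $r_*\le1$, $u\in C(\overline\Omega)$, and $u=g$ on $\partial\Omega$, then*
$$\|N^\rho u\|_{L^p(\Omega)}\le C\Big(\|N^{r_*}u\|_{L^p(\Omega)}+\|f\|_p+\|D^2g\|_p+|\Omega|^{1/p}\|u-g\|_{L^\infty(\Omega)}\Big).$$

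## 3. A contact-set lemma

Dyadic cubes are half-open. A cube $Q$ has centre $x_Q$, side $l_Q$ and parent $\hat Q$. Put $r_Q=2\sqrt n\,l_Q$ and $B_Q=B_{r_Q}(x_Q)$. Then
$$Q\subset\tfrac14\overline{B_Q},\qquad \hat Q\subset\tfrac34\overline{B_Q},\qquad B_Q\subset\tfrac58B_{\hat Q}.\tag{3.1}$$
A *tree* with root $Q_0$ is a finite family of dyadic subcubes of $Q_0$ that contains $Q_0$ and the parent of each of its other members.

Given $\phi\in C(\overline{B_{Q_0}})$, let $T_a$ be the set of points at which $\phi+\frac a2|\cdot|^2$ is touched from below, on all of $\overline{B_{Q_0}}$, by an affine function. We call the gradient of such a function an *$a$-slope* at that point. The sets $T_a$ increase with $a$.

**Lemma 3.1.** *For every $\gamma>0$ there is $\sigma=\sigma(n,\lambda,\Lambda,\gamma)\in(0,1)$ with the following property. Let $\mathcal T$ be a tree with root $Q_0$, and let $|\phi|\le\sigma r_{Q_0}^2$. Suppose that*
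$$\max_{\overline B}(P-\phi)\le\max_{\partial B}(P-\phi)+\sigma r_Q^2\tag{3.2}$$
*for all $Q\in\mathcal T$, all balls $B\subset B_Q$, and all quadratics $P$ with $|D^2P|\le1$ and $\mathcal P^-(D^2P)\ge0$. Then the union of the cubes of $\mathcal T$ that miss $T_1$ has measure at most $\gamma|Q_0|$.*

*Proof.* Let $K=2n\Lambda/\lambda$. Throughout, $C_*\sigma\le a\le1/C_*$, where $C_*=C_*(n,\lambda,\Lambda)$ is large.

*Step 1: one step of propagation.* Let $\psi=\phi+\frac a2|\cdot|^2-\ell\ge0$ on $\overline{B_{Q_0}}$, with $\ell$ affine. Suppose that $Q\in\mathcal T$, $B_r(x)\subset B_Q$, and
$$a\le b\le\frac1{3K},\qquad \psi(x)+\sigma r_Q^2<\frac{br^2}2.$$
We claim that for every unit vector $\nu$ there is $y\in\partial B_r(x)$ with
$$(y-x)\cdot\nu\ge\frac r{4K},\qquad\psi(y)\le2Kbr^2.\tag{3.3}$$

Write $t=(y-x)\cdot\nu$ and set
$$W(y)=Kt(t+r)-|y-x|^2+\frac{r^2}2,\qquad P=bW-\frac a2|\cdot|^2+\ell.$$
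We have $\mathcal P^-(D^2W)=\lambda(2K-2)-2(n-1)\Lambda\ge n\Lambda$. Hence $\mathcal P^-(D^2P)\ge0$ and $|D^2P|\le3Kb\le1$.

The function $P-\phi=bW-\psi$ exceeds $\sigma r_Q^2$ at $x$. By (3.2), there is $y\in\partial B_r(x)$ with $bW(y)>\psi(y)\ge0$. On this sphere, $W=Kt(t+r)-r^2/2\le2Kr^2$, and $W>0$ forces $t>r/(4K)$. This proves (3.3).

*Step 2: if $Q\in\mathcal T$, the $a$-slopes at points of $Q$ form a set of outer measure at most $Ca^n|Q|$.*

Let $r=r_Q/2$. Let $\xi\ne\xi'$ be $a$-slopes at $x,x'\in Q$, with $|x-x'|\le r/(8K)$. Form $\psi$ using the affine function of slope $\xi$ that touches at $x$. Then $\psi(x)=0$ and $\psi(y)\ge(\xi'-\xi)\cdot(y-x')$.

Apply Step 1 with $b=a$ and $\nu=(\xi'-\xi)/|\xi'-\xi|$. It gives $|\xi'-\xi|\,r/(8K)\le2Kar^2$, so $|\xi'-\xi|\le Cal_Q$. The claim follows by covering $Q$ with boundedly many sets of diameter $r/(8K)$.

*Step 3: there is $L=L(n,\lambda,\Lambda)>1$ such that, if $Q\in\mathcal T\setminus\{Q_0\}$ and $\hat Q$ meets $T_a$, then the $La$-slopes at points of $Q$ cover a ball of radius $al_Q$.*

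Write $l=l_Q$. Take $x_0\in\hat Q\cap T_a$, and a corresponding $\psi\ge0$ with $\psi(x_0)=0$. Put $r=l/(16K)$ and $b_i=(8K)^ia$.

Suppose that $x_i\in\frac34\overline{B_Q}$, $\psi(x_i)\le b_ir^2/4$ and $|x_i-x_Q|>l/4$. Apply Step 1 with $b=b_i$ and with $\nu$ pointing from $x_i$ to $x_Q$. It gives $x_{i+1}$ with $\psi(x_{i+1})\le b_{i+1}r^2/4$ and
$$|x_{i+1}-x_Q|^2\le|x_i-x_Q|^2-2\cdot\frac l4\cdot\frac r{4K}+r^2=|x_i-x_Q|^2-r^2.$$
The process stops after at most $(r_Q/r)^2$ steps. This number depends only on $n,\lambda,\Lambda$, so a large $C_*$ ensures the hypotheses of Step 1 at every step. We obtain $z$ with $|z-x_Q|\le l/4$ and $\psi(z)\le Cal^2$.

For $|\zeta|\le al$, minimize
$$\psi(y)+\tfrac12(L-1)a|y-z|^2-\zeta\cdot(y-z)$$
over $\overline{B_{Q_0}}$. At a minimizer $y$, the number $t=|y-z|/l$ satisfies $\frac12(L-1)t^2-t\le C$. For large $L$ this forces $t<1/4$, so $y\in Q$. The vector $D\ell+(L-1)az+\zeta$ is an $La$-slope at $y$.

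*Step 4: iteration.* Let $E(a)$ be the union of the cubes of $\mathcal T$ that miss $T_a$. The root meets $T_a$, because the smallness of $\phi$ forces the minimum of $\phi+\frac a2|\cdot-x_{Q_0}|^2$ to lie in $Q_0$. So Step 3 applies to each maximal cube $Q\in\mathcal T$ that misses $T_a$.

Call a dyadic cube a *leaf* if it is not in $\mathcal T$ but its parent is. Every cube of $\mathcal T$ is a disjoint union of leaves. By Step 2 applied to its parent, a leaf $Q'$ carries $La$-slopes of outer measure at most $C(La)^n|Q'|$. By Step 3, the leaves in $Q$ that meet $T_{La}$ therefore have total measure at least $c|Q|$.

These leaves are disjoint from $E(La)$, since a cube of $\mathcal T$ that meets a leaf contains it. Hence $|E(La)|\le(1-c)|E(a)|$.

Choose $j$ with $(1-c)^j\le\gamma$, and then $\sigma$ with $L^jC_*^2\sigma\le1$. Iterating from $a=C_*\sigma$ gives $|E(1)|\le\gamma|Q_0|$. ∎

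## 4. The interior estimate

In this section constants may also depend on $\kappa$. Let $q>p$ be given by Lemma 2.2.

**Lemma 4.1.** *There is $C_0$ such that for every $t\ge1$ there is $\delta_1>0$ with the following property. Let $\mathcal T$ be a tree with root $Q_0$, where $\overline{B_{Q_0}}\subset\Omega$. Let $u\in S(f)$, $G\in\mathcal E_p(\kappa)$ and $h\ge f$ satisfy*
$$e(u;B_{Q_0})\le1,\qquad[h]_{B_{Q_0}}\le\delta_1,\qquad\operatorname{def}_{G,1/\delta_1}(u;B_Q)\le[h]_{B_Q}\quad(Q\in\mathcal T).$$
*Then the union of the cubes $Q\in\mathcal T$ with $e(u;B_Q)>t$ has measure at most $C_0t^{-q}|Q_0|$.*

*Proof.* Call such cubes *bad*. By enlarging $C_0$, we may assume that $t$ exceeds a fixed large constant. Normalize so that $Q_0$ is the unit cube and $|u|\le r_{Q_0}^2$ in $B_0:=B_{Q_0}$.

Suppose the claim fails for this $t$ along a sequence $u_k,f_k,h_k,G_k,\mathcal T_k$ with $\delta_1\to0$. We use (F2) and Lemmas 2.2 and 2.3. Along a subsequence, $G_k\to G\in\mathcal E_p(\kappa)$ and $u_k\to v$ locally uniformly in $B_0$, where
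$$G(D^2v)=0,\qquad\|D^2v\|_{L^q(\frac34B_0)}\le C.$$

Let $c>0$ be a small constant, independent of $t$. Let $Z$ be the set of $x\in Q_0$ at which $v$ has a second-order Taylor polynomial $P_x$ and
$$|D^2P_x|+\mathcal M\big(|D^2v|1_{\frac34B_0}\big)(x)\le ct.$$
Then $|Q_0\setminus Z|\le C't^{-q}$, with $C'$ independent of $t$. For $x\in Z$ we have $G(D^2P_x)=0$. By (F4), we also have
$$e(v;B_Q)\le t/2\qquad\text{for all dyadic }Q\text{ with }x\in Q\subsetneq Q_0.\tag{4.1}$$

Take $\sigma$ from Lemma 3.1 with $\gamma=t^{-q}$. Every $x\in Z$ lies in a dyadic cube $Q\subsetneq Q_0$ such that $|v-P_x|\le\frac\sigma2r_Q^2$ on $\overline{B_Q}$. Choose finitely many disjoint cubes of this kind that cover $Z$ up to a set of measure $t^{-q}$. This choice does not depend on $k$.

Fix one of the chosen cubes $Q^*$, with its polynomial $P$. By (4.1) and $e(u_k;B_0)\le1$, no cube containing $Q^*$ is bad for large $k$. We claim that the bad cubes inside $Q^*$ cover a set of measure at most $t^{-q}|Q^*|+o(1)$. We may assume $Q^*\in\mathcal T_k$, since otherwise there are none.

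Let $\mathcal T_k'$ consist of the cubes $Q\in\mathcal T_k$, $Q\subset Q^*$, such that $[h_k]_{B_{Q'}}\le\sigma$ for every dyadic $Q'$ with $Q\subset Q'\subset Q^*$. For large $k$ this is a tree with root $Q^*$. The other cubes of $\mathcal T_k$ inside $Q^*$ lie in $\{\mathcal M(h_k1_{B_0})>\sigma\}$, whose measure tends to zero.

By ellipticity, there are $c_k\to0$ such that $P_k=P+c_k|\cdot|^2$ satisfies $G_k(D^2P_k)=0$. If $\mathcal P^-(D^2P')\ge0$ and $|D^2P'|\le1$, then for large $k$
$$G_k(D^2P_k+D^2P')\ge0,\qquad |D^2P_k+D^2P'|\le ct+2.$$
So for large $k$, the function $\phi=u_k-P_k$ and the tree $\mathcal T_k'$ satisfy the hypotheses of Lemma 3.1. The cubes of $\mathcal T_k'$ that miss $T_1$ thus cover measure at most $t^{-q}|Q^*|$.

It remains to show that a cube $Q\in\mathcal T_k'\setminus\{Q^*\}$ containing a point $y\in T_1$ is not bad. At $y$, the function $u_k$ is touched from below on $B_{Q^*}\supset B_{\hat Q}$ by a quadratic whose Hessian has norm at most $ct+2$. Let $\ell$ be its tangent plane at $y$, and let $r=r_{\hat Q}$. Then
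$$w=u_k-\ell+2(ct+2)r^2$$
is nonnegative in $B_{\hat Q}$, belongs to $S(f_k)$, and satisfies $w(y)=2(ct+2)r^2$. Since $[f_k]_{B_{\hat Q}}\le1$, (F2) and (3.1) give
$$e(u_k;B_Q)\le C(ct+3)\le t,$$
because $c$ is small and $t$ is large. This proves the claim.

Altogether, the bad cubes cover measure at most $(C'+2)t^{-q}+o(1)$. This is a contradiction if $C_0\ge C'+3$. ∎

Put $\bar\rho=\max\{\rho,\min(d,r_*)\}$, which is $1$-Lipschitz. The *Whitney cubes* are the maximal dyadic cubes $Q_0$ with $2B_{Q_0}\subset\Omega$ and $r_{Q_0}<r_*$. They partition $\Omega$. By maximality,
$$\min(d,r_*)\le5r_{Q_0}\quad\text{on }Q_0.\tag{4.2}$$

**Proposition 4.2.** *If $\eta$ is small, then every $\eta$-coarse solution satisfies, on every Whitney cube $Q_0$,*
$$\int_{Q_0}(N^\rho u)^p\le C\int_{Q_0}\big((N^{\bar\rho}u)^p+(\mathcal Mf)^p\big).$$

*Proof.* Let $\mathcal T$ be the family of dyadic $Q\subset Q_0$ with $\rho(x_Q)\le r_Q$. The corresponding balls $B_Q$ are admissible. Since $\rho$ is $1$-Lipschitz and bounded away from zero, $\mathcal T$ is empty or a tree. Let
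$$N(x)=\max\{e(u;B_Q):x\in Q\in\mathcal T\},$$
with $N=0$ if $\mathcal T$ is empty.

Let $x\in Q_0$ and $r\ge\rho(x)$. If $r\le r_{Q_0}/2$, the dyadic cube $Q\ni x$ with $2r\le r_Q<4r$ belongs to $\mathcal T$, and $B_r(x)\subset B_Q$. If $r>r_{Q_0}/2$, then $10r\ge\bar\rho(x)$ by (4.2). Therefore
$$N^\rho u\le16N+100N^{\bar\rho}u\quad\text{on }Q_0.\tag{4.3}$$
We may thus assume $Q_0\in\mathcal T$. Then $\bar\rho\le5r_{Q_0}$ on $Q_0$, so
$$e_0:=e(u;B_{Q_0})\le25N^{\bar\rho}u\quad\text{on }Q_0.\tag{4.4}$$

Fix $t\ge1$ with $2^nC_0t^{p-q}\le1/2$. Take $\delta_1$ from Lemma 4.1, and let $\eta\le\delta_1^2/2$.

For $\mu>e_0$, the set $\{N>\mu\}$ is the disjoint union of the maximal cubes $Q\in\mathcal T$ with $e(u;B_Q)>\mu$. Each of these satisfies $e(u;B_{\hat Q})\le\mu$. If $[f]_{B_{\hat Q}}>\delta_1\mu/2$, then $Q\subset\{\mathcal Mf>\delta_1\mu/2\}$.

Otherwise, take $G$ and $h$ from (2.1) for the ball $B_{\hat Q}$ and $\tau=\mu/\delta_1$. Lemma 4.1 applies to $u/\mu$, $G^\mu$, $(h+f)/\mu$ and the subtree with root $\hat Q$. It gives $|Q\cap\{N>t\mu\}|\le2^nC_0t^{-q}|Q|$. Hence
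$$|\{N>t\mu\}|\le2^nC_0t^{-q}|\{N>\mu\}|+|Q_0\cap\{\mathcal Mf>\delta_1\mu/2\}|.$$
Multiply by $pt^p\mu^{p-1}$ and integrate over $\mu>e_0$. We get
$$\int_{Q_0}N^p\le t^pe_0^p|Q_0|+\frac12\int_{Q_0}N^p+C\int_{Q_0}(\mathcal Mf)^p.$$
Since $N$ is bounded, the middle term can be absorbed. Now use (4.3) and (4.4). ∎

*Proof of Theorem 2.4(i).* On every Whitney cube that meets $B_{1/2}$ we have $d\ge1/4$, and hence $N^{\bar\rho}u\le16\|u\|_\infty$. Sum Proposition 4.2 over these cubes. ∎

## 5. The boundary estimate

We now prove Theorem 2.4(ii). Until the last paragraph of this section, constants do not depend on $\kappa$.

### 5.1. Geometry

Let $z\in\partial\Omega$ and $r\le1$. Testing (1.3) with a cutoff function gives $r[D^2\Phi]_{B_r(z)}\le C\delta$. Since $\Phi(z)=0$, (F4) provides $\xi$ with
$$|\Phi(y)-\xi\cdot(y-z)|\le Cr^2[D^2\Phi]_{B_r(z)}\quad\text{in }B_r(z).$$
By (1.2), $|\xi|\ge1/2$ if $\delta$ is small. Put $\nu=\xi/|\xi|$. For $y\in B_r(z)$ we obtain
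$$(y-z)\cdot\nu>\beta r\ \Rightarrow\ y\in\Omega,\qquad (y-z)\cdot\nu<-\beta r\ \Rightarrow\ y\notin\overline\Omega,\tag{5.1}$$
where $\beta=Cr[D^2\Phi]_{B_r(z)}\le C\delta$.

Let $\theta\in(0,1/64]$, to be fixed below. If $\delta$ is small in terms of $\theta$, then (5.1) has two consequences.

**(G1)** For $x\in\Omega$ and $r\le1$, the set $\Omega\cap B_r(x)$ contains a ball of radius $r/8$. This is clear if $d(x)\ge r/2$. Otherwise, apply (5.1) in $B_{r/2}(z)$, where $z$ is a nearest boundary point.

**(G2)** For all $y$ and $r\le1/2$, we have $|\{d\le\theta r\}\cap B_{r/2}(y)|\le C\theta r^n$. Indeed, the boundary points nearest to points of this set all lie in one ball $B_{2r}(z)$ with $z\in\partial\Omega$. So the set lies in a slab of width $C\theta r$.

### 5.2. One step of decay

**Lemma 5.1.** *There is $C_1$ such that for every $\vartheta\in(0,1/4)$ there is $\delta_2\in(0,1/8)$ with the following property. Suppose that*
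$$B_1\cap\{x_n>\delta_2\}\subset\Omega\cap B_1\subset\{x_n\ge-\delta_2\}.$$
*Let $w\in C(\overline\Omega\cap B_1)$ satisfy $w\in S(f)$ and $|w|\le1$ in $\Omega\cap B_1$, and $|w|\le\delta_2$ on $\partial\Omega\cap B_1$. Suppose that $[f]_{B_1}\le\delta_2$ and $\operatorname{def}_{G,1/\delta_2}(w;B_1)\le\delta_2$ for some $G\in\mathcal E$. Then $e(w;B_\vartheta)\le C_1$.*

*Proof.* We first show that
$$|w|\le C(x_n+2\delta_2)\quad\text{in }\Omega\cap B_{3/4}.\tag{5.2}$$
Put $t=x_n+\delta_2$. It suffices to consider a point $\bar x$ at which $t<1/8$. Let
$$b(x)=|x'-\bar x'|^2+\frac{n\Lambda}\lambda\,t\Big(\frac14-t\Big),\qquad O=\Omega\cap B_1\cap\Big\{|x'-\bar x'|<\frac18,\ t<\frac18\Big\}.$$
Then $\overline O\subset B_1$, $\mathcal P^+(D^2b)\le0$, and $|w|\le64b+\delta_2$ on $\partial O$. Applying (F1) to $\pm w-64b$ and evaluating at $\bar x$ gives (5.2).

Suppose the lemma fails along a sequence $w_k,\Omega_k,G_k$ with $\delta_2\to0$. By (F2) and Lemma 2.3, a subsequence converges locally uniformly in $B_1^+$ to a solution of $G(D^2v)=0$, with $G\in\mathcal E$ and $|v|\le1$. By (5.2), $|v|\le Cx_n$ in $B_{3/4}^+$.

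By (F3), $|v-ax_n|\le C|x|^2$ in $B_{1/4}^+$ for some $|a|\le C$. Using (5.2) near $\{x_n=0\}$ and uniform convergence away from it, we find
$$\limsup_k\|w_k-ax_n\|_{L^\infty(\Omega_k\cap B_\vartheta)}\le C\vartheta^2.$$
This is a contradiction if $C_1>C$. ∎

Let $U=u-g$, which vanishes on $\partial\Omega$. Let $\mathcal J$ be the Bessel kernel of order one. We use two of its properties [St, Chapter V]: $\mathcal J(x)\ge c|x|^{1-n}$ for $|x|\le2$, and $\|\mathcal J*Y\|_{W^{1,p}}\le C\|Y\|_p$. Set
$$Y=\big(N^{\bar\rho}U+\|U\|_{L^\infty(\Omega)}\big)1_\Omega,\qquad\Psi=f+|D^2g|+|D^2\Phi|\,(\mathcal J*Y).$$
The function $Y$ is bounded because $\inf\rho>0$. By (1.3),
$$\|\Psi\|_p\le\|f\|_p+\|D^2g\|_p+C\delta\|Y\|_p.\tag{5.3}$$

**Lemma 5.2.** *Let $\delta$ and $\eta$ be small in terms of $\theta$. If $x\in\Omega$, $r\le r_*/2$ and $\bar\rho(x)\le\theta r$, then*
$$e(U;B_{\theta r}(x))\le C\,e(U;B_{r/2}(x))+C_\theta[\Psi]_{B_{r/2}(x)},$$
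*where $C$ is independent of $\theta$.*

*Proof.* The ball $B=B_{r/2}(x)$ is admissible. Let $\ell$ be optimal for $E:=e(U;B)$, and put
$$\Gamma=[f]_B+[D^2g]_B+|D\ell|\,[D^2\Phi]_B.$$

*Step 1: $\Gamma\le C[\Psi]_B$.* Let $t_j=2^{j-1}r$ for $0\le j\le J$, where $t_J\in(1/2,1]$. Let $\ell_j$ be optimal for $e(U;B_{t_j}(x))$, with $\ell_0=\ell$. By (G1),
$$|D\ell_j-D\ell_{j+1}|\le Ct_j\,e(U;B_{t_{j+1}}(x)),\qquad|D\ell_J|\le C\|U\|_\infty.$$
For $y\in\Omega\cap B_{t_j}(x)$ we have $\bar\rho(y)\le2t_j$, and so $e(U;B_{t_j}(x))\le4N^{\bar\rho}U(y)$. We average over such $y$, using (G1) again. For every $x'\in B$ this gives
$$|D\ell|\le C\sum_{j=0}^Jt_j^{1-n}\int_{B_{t_j}(x)}Y\le C\int_{B_1(x)}\frac{Y(y)\,dy}{(|y-x|+r)^{n-1}}\le C(\mathcal J*Y)(x').$$
Step 1 follows.

*Step 2: reduction to Lemma 5.1.* Let $z\in\partial\Omega$ be nearest to $x$. Then $|x-z|\le\theta r$ and $B':=B_{r/4}(z)\subset B$. Let $\nu$ be given by (5.1) for $B'$. By (F4), there is an affine $\ell_g$ with $|g-\ell_g|\le Cr^2\Gamma$ in $B$. Write
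$$\ell(y)=a\,(y-z)\cdot\nu+\ell'(y),\qquad w(y)=u(y)-\ell_g(y)-a\,(y-z)\cdot\nu,$$
where $a=\partial_\nu\ell$. The affine function $\ell'$ is constant in the direction $\nu$.

On $\partial\Omega\cap B'$ we have $U=0$, and (5.1) gives $|a\,(y-z)\cdot\nu|\le Cr^2\Gamma$. Hence
$$|w|\le Cr^2\Gamma,\qquad|\ell'|\le Cr^2(E+\Gamma)\qquad\text{on }\partial\Omega\cap B'.$$
By (5.1), every line parallel to $\nu$ within distance $r/8$ of $z$ meets $\partial\Omega\cap B'$. So the bound on $\ell'$ extends to all of $B'$, with a larger constant. Since $w=(U-\ell)+(g-\ell_g)+\ell'$, we obtain
$$|w|\le Cr^2(E+\Gamma)\quad\text{in }\Omega\cap B'.$$

Take $\delta_2$ from Lemma 5.1 for $\vartheta=8\theta$. Let $\mu>C'(E+\Gamma/\delta_2)$, where $C'$ is a large constant independent of $\theta$. Apply (2.1) in $B$ with $\tau=\mu/\delta_2$. If $\eta\le\delta_2^2/8$, then
$$\operatorname{def}_{G,\tau}(w;B')\le4\operatorname{def}_{G,\tau}(u;B)\le4(\eta\tau+\Gamma)\le\delta_2\mu.$$
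Thus Lemma 5.1 applies to $w/\mu$, rescaled from $B'$ to $B_1$. It gives $e(u;B_{2\theta r}(z))\le C_1\mu$.

Finally, $B_{\theta r}(x)\subset B_{2\theta r}(z)$ and $e(g;B_{\theta r}(x))\le C\theta^{-2}\Gamma$. Letting $\mu$ decrease to its lower bound gives $e(U;B_{\theta r}(x))\le CE+C_\theta\Gamma$. Step 1 completes the proof. ∎

### 5.3. Proof of Theorem 2.4(ii)

For $k\ge0$, put
$$r_k=\tfrac12\theta^kr_*,\qquad A_k=\{x\in\Omega:\bar\rho(x)\le r_k\},\qquad I_k=\int_{A_k}e(U;B_{r_k}(x))^p\,dx.$$
Note that $d\le r_k$ on $A_k$.

Let $x\in A_{k+1}$. Since $\bar\rho$ is $1$-Lipschitz, $\Omega\cap B_{r_k/2}(x)\subset A_k$. By (G1), this set contains a ball of radius $r_k/32$ on which $d\ge r_k/32>r_{k+1}$. So
$$V_x:=(A_k\setminus A_{k+1})\cap B_{r_k/2}(x)$$
has measure at least $cr_k^n$. For $y\in V_x$ we have $B_{r_k/2}(x)\subset B_{r_k}(y)$. Lemma 5.2 therefore gives
$$e(U;B_{r_{k+1}}(x))^p\le Cr_k^{-n}\int_{V_x}\Big(e(U;B_{r_k}(y))^p+C_\theta(\mathcal M\Psi(y))^p\Big)dy.$$
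Integrate over $x\in A_{k+1}$, and use Fubini's theorem and (G2). We obtain
$$I_{k+1}\le C\theta I_k+C_\theta\int_{A_k\setminus A_{k+1}}(\mathcal M\Psi)^p,$$
with $C$ independent of $\theta$. Now fix $\theta$ so that $C\theta\le1/2$. The sets $A_k\setminus A_{k+1}$ are disjoint, and $A_k$ is empty for large $k$. Hence
$$\sum_kI_k\le2I_0+C\|\Psi\|_p^p\le C\|N^{r_*}U\|_{L^p(\Omega)}^p+C\|\Psi\|_p^p.$$

Let $x\in\Omega$ and $r\ge\bar\rho(x)$. If $r>r_0$, then $e(U;B_r(x))\le4N^{r_*}U(x)$. If $r_{k+1}<r\le r_k$, then $x\in A_k$ and $e(U;B_r(x))\le\theta^{-2}e(U;B_{r_k}(x))$. Together with (5.3), this yields
$$\|N^{\bar\rho}U\|_p\le C\big(\|N^{r_*}U\|_p+\|f\|_p+\|D^2g\|_p\big)+C\delta\big(\|N^{\bar\rho}U\|_p+|\Omega|^{1/p}\|U\|_\infty\big).$$
The left side is finite. For $\delta=\delta(n,\lambda,\Lambda,p)$ small, we absorb the term $C\delta\|N^{\bar\rho}U\|_p$.

By (F4), replacing $U$ by $u$ changes each maximal function by at most $C\mathcal M(D^2g)$. This gives the desired bound for $N^{\bar\rho}u$. Summing Proposition 4.2 over all Whitney cubes gives it for $N^\rho u$. ∎

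## 6. Proofs of the main theorems

### 6.1. Periodic operators

The next lemma does not assume a comparison principle for $F$ itself.

**Lemma 6.1.** *Let $F$ be a periodic operator and let $u$ solve (1.1). Let $B$ be a ball of radius $r$, let $B'\subset B$ be a ball with $\overline{B'}\subset\Omega$, and let $P$ be a quadratic with Hessian $M$. Then*
$$\max_{\overline{B'}}(P-u)\le\max_{\partial B'}(P-u)+C\varepsilon^2|M|+Cr^2\big[(f-\bar F(M))^+1_{B'}\big]_B.$$
*The same holds for $u-P$, with $(f-\bar F(M))^-$.*

*Proof.* Let $F_j$ be the mollification in $y$, at scale $1/j$, of $\min_{|z-y|\le1/j}F(M,z)$. Then $F_j\le F$, $F_j(\cdot,y)\in\mathcal E$, and $F_j\to F$ locally uniformly. Each $F_j$ is periodic and satisfies (1.4) for some $L_0$.

By [Ev], there is a periodic $w_j$ with $F_j(M+D^2w_j,y)=\bar F_j(M)$, and $\bar F_j\in\mathcal E$. Normalize $\min w_j=0$. By (F2), $\|w_j\|_{C^\alpha}\le C|M|$ with $C$ and $\alpha$ independent of $j$. Every subsequential limit solves the cell problem for $F$. Hence $\bar F_j(M)\to\bar F(M)$, and in particular $\bar F\in\mathcal E$.

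Take smooth functions $f_j\ge(f-\bar F_j(M))^+$ on $\overline{B'}$ that converge uniformly to $(f-\bar F(M))^+$. Solve $\mathcal P^+(D^2\psi_j)=-f_j$ in $B'$ with zero boundary values. By the Evans–Krylov and Schauder theory [CC], $\psi_j\in C^2(B')$. By (F1), $0\le\psi_j\le Cr^2[f_j1_{B'}]_B$.

Since $F_j\le F$, the function $u+\psi_j$ is a supersolution of $F_j(D^2\cdot,x/\varepsilon)=\bar F_j(M)$. The function $P+\varepsilon^2w_j(\cdot/\varepsilon)$ is a solution of the same equation. Compare them using (F5), and let $j\to\infty$. The second inequality is symmetric. ∎

**Proof of Theorem A.**

*(a) implies (b) and (c).* Take $\delta$ and $\eta$ from Theorem 2.4. By Lemma 6.1,
$$\operatorname{def}_{\bar F,\tau}(u;B_r(x))\le C\tau\varepsilon^2r^{-2}+C[f]_{B_r(x)}.$$
So $u$ is an $\eta$-coarse solution with source $C|f|$ between $K\varepsilon$ and any $r_*$, where $K=C\eta^{-1/2}$. In (2.1) we take $G=\bar F$ and $h\equiv\eta\tau$.

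Since $N^\varepsilon u\le K^2N^{K\varepsilon}u$, Theorem 2.4(i) and Lemma 2.1(i) give (b).

For (c), rescale so that $R=1$. Subtract a suitable affine function from both $u$ and $g$. By (F4) and (F1), we then have
$$\|g\|_{L^\infty(\Omega)}+\|u\|_{L^\infty(\Omega)}\le C\big(\|f\|_p+\|D^2g\|_p\big),\tag{6.1}$$
where $C$ depends also on $\operatorname{diam}\Omega$. Apply Theorem 2.4(ii) with $r_*=1$, noting that $N^1u\le\|u\|_\infty$. Lemma 2.1(i) applies by (G1), and (c) follows.

*A remark used in both converses.* Fix continuous data $f$ and $g$ on $\overline{B_1}$. Solving the Dirichlet problem for $F_j$ and letting $j\to\infty$ produces solutions $u^\varepsilon$ of (1.1) with these data. By (F5), they are bounded and equicontinuous on $\overline{B_1}$.

By Lemma 6.1 and the argument of Lemma 2.3, every limit as $\varepsilon\to0$ solves $\bar F(D^2v)=f$. So $u^\varepsilon$ converges uniformly to the unique solution of the effective Dirichlet problem.

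*(b) implies (a).* Apply the remark with $f=0$, and use Lemma 2.1.

*(c) implies (a).* The unit ball is a $(p,\delta,R)$-domain for small $R$. By the remark and Lemma 2.1, solutions of the effective problem in $B_1$ satisfy
$$\|D^2v\|_{L^p(B_1)}\le C\big(\|f\|_p+\|D^2g\|_p\big).\tag{6.2}$$
In particular, $\|D^2w\|_p\le C\|\bar F(D^2w)\|_p$ for $w\in C_c^\infty(B_1)$. By density, this holds for all compactly supported $w\in W^{2,p}(B_1)$.

Let $\bar F(D^2v)=0$ with smooth boundary values. By (6.2), $J(r)=\int_{B_r}|D^2v|^p$ is finite, and the equation holds almost everywhere. For $1/2\le r<r'\le3/4$, take $w=\zeta v$, where $\zeta$ is a cutoff between $B_r$ and $B_{r'}$. Using the interior Lipschitz estimate [CC, Corollary 5.7], we get
$$J(r)\le C\big(J(r')-J(r)\big)+C(r'-r)^{-2p}\|v\|_\infty^p.$$
Add $CJ(r)$ to both sides and divide by $C+1$. The iteration lemma [G, Lemma 6.1] then gives $J(1/2)\le C\|v\|_\infty^p$. Uniform approximation of the boundary values gives (a).

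Finally, (a) passes to smaller exponents by Hölder's inequality, and to some larger exponent by Lemma 2.2. So the exponents for which it holds form an open interval $(p_0,p^*)$. ∎

**Proof of Theorem B.** Normalize $R=1$ and arrange (6.1). Let $B$ be a ball of radius less than $c\varepsilon$, where $c\in(0,1)$ will be small, and let $\tau>0$. Put
$$b(x,z)=\max_{|M|\le\tau}|F(M,x/\varepsilon)-F(M,z/\varepsilon)|\le2n\Lambda\tau.$$
For any $\gamma>0$, a finite $\gamma\tau$-net of $\{|M|\le\tau\}$ shows that
$$|B|^{-2}\int_B\int_Bb\le\big(2n\Lambda\gamma+C_\gamma\,\omega(c)\big)\tau.$$
Given $\eta'>0$, we can therefore choose $c$, independently of $B,\tau,\varepsilon$, so that $[b(\cdot,z)]_B\le\eta'\tau$ for some $z\in B$.

Let $G=F(\cdot,z/\varepsilon)$. If $|D^2P|\le\tau$ and $G(D^2P)\ge0$, then
$$\mathcal P^+(D^2(P-u))\ge-b(\cdot,z)-|f|.$$
The symmetric statement also holds. By (F1), we obtain (2.1) with $h=Cb(\cdot,z)$ and source $C|f|$, provided $\eta'=\eta/C$.

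Thus $u$ is an $\eta$-coarse solution between any constant $\rho>0$ and $r_*=\min(c\varepsilon,1)$. Moreover,
$$N^{r_*}u\le c^{-2}N^\varepsilon u+\|u\|_\infty,$$
and the right side is controlled by Theorem A and (6.1). So Theorem 2.4(ii) and Lemma 2.1(i) bound $\|H^\rho u\|_{L^p(\Omega)}$ independently of $\rho$.

As $\rho\downarrow0$, $H^\rho u$ increases to $H^0u$, by compactness of the affine functions in the definition. Monotone convergence and Lemma 2.1(ii) finish the proof. ∎

### 6.2. Random operators

**Proof of Theorem C.** For a ball $B$, let $w_{M,B}$ solve
$$F(M+D^2w,y)=\bar F(M)\ \text{ in }B,\qquad w=0\ \text{ on }\partial B.$$
The homogenization theorem of Caffarelli, Souganidis and Wang [CSW], applied with quadratic boundary data, says that for each $M$, almost surely,
$$r^{-2}\|w_{M,B_r}\|_\infty\to0\quad\text{as }r\to\infty.$$
This property determines $\bar F(M)$. So $\bar F$ and $M\mapsto w_{M,B}$ are positively $1$-homogeneous.

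By comparison,
$$\|w_{M,B_r}-w_{M',B_r}\|_\infty\le Cr^2|M-M'|,\qquad\|w_{M,B'}\|_\infty\le2\|w_{M,B}\|_\infty\quad(B'\subset B).$$
Using finite nets of $\{|M|\le1\}$, we conclude that almost surely, for every $y$,
$$\Theta(y,r):=\sup\{\|w_{M,B}\|_\infty:\ |M|\le1,\ B\subset B_r(y)\}=o(r^2)\quad\text{as }r\to\infty.$$

With $\eta$ from Theorem 2.4, define
$$\chi(y)=\max\Big\{1,\ \sup_{r>0}\Big(2\sqrt{\Theta(y,r)/\eta}-r\Big)\Big\}.$$
This field is stationary and almost surely finite. It is $1$-Lipschitz because $\Theta(y,r)\le \Theta(y',r+|y-y'|)$. For $r\ge\chi(y)$ we have $\Theta(y,r)\le\eta r^2$.

Let $r\ge\rho(x)=\varepsilon\chi(x/\varepsilon)$, and let $B'\subset B_r(x)$ with $\overline{B'}\subset\Omega$. Repeat the comparison in Lemma 6.1, with $F$ in place of $F_j$ and with the solution $P+\varepsilon^2w_{M,B'/\varepsilon}(\cdot/\varepsilon)$. The corrector term vanishes on $\partial B'$ and is at most $\eta r^2|M|$ in absolute value. Hence
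$$\operatorname{def}_{\bar F,\tau}(u;B_r(x))\le\eta\tau+C[f]_{B_r(x)}.$$
After replacing $\eta$ by $\eta/2$ in the definition of $\chi$, this gives (2.1) with $h\equiv\eta\tau$ and source $2C|f|$. Theorem 2.4 with $r_*=1$, together with (6.1) and Lemma 2.1(i), completes the proof. ∎

## 7. Comparison with the hypotheses of [K]

**The hypotheses of [K] imply ours.** By the John–Nirenberg inequality, interior VMO estimates for the Hessian imply (a) for every finite $p$.

Now let $\partial\Omega$ be locally flattened by $C^1\cap W^{2,m}$ diffeomorphisms, with $m$ as in §1.2. Use a partition of unity to patch together their last components, along with the constants $\pm1$ away from $\partial\Omega$. After multiplication by a constant, this gives $\Phi\in C^1$ such that

* $\Omega=\{\Phi>0\}$ and $|D\Phi|\ge2$ on $\partial\Omega$;
* $D^2\Phi\in L^m$ has compact support.

Then (1.2) holds for small $R$. Split $|D^2\Phi|$ into a bounded part and a part with small $L^m$ norm. The Hölder and Sobolev inequalities give (1.3) for any prescribed $\delta$, once $R$ is small. Finally, data in $W^{2,p}(\Omega)$ extend to $\mathbb R^n$, because $\Omega$ is $C^1$.

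**The class of domains is larger.** Let $p<n$. Let $\Omega$ be smooth except at the origin, near which it equals the cone $\{x_n>a|x|\}$. Take $\Phi=2(x_n-a|x|)$ there, so that $|D^2\Phi|\le2|a|/|x|$. Hardy's inequality gives (1.3) when $|a|$ and $R$ are small. For $a\ne0$ this domain is not $C^1$.

**The class of operators is larger.** In $\mathbb R^5$ there is a non-quadratic, $2$-homogeneous $C^{1,1}$ solution $w$ of a uniformly elliptic equation $G_0(D^2w)=0$ [NTV].

Two uniformly elliptic operators $G'$ and $G''$ can be joined by the formula $\zeta(|M|)G'+(1-\zeta(|M|))G''$. Here $0\le\zeta\le1$ is compactly supported and equals $1$ on any prescribed interval $[0,T]$ with $T\ge1$. If $\sup_t t|\zeta'(t)|$ is small, the result is uniformly elliptic.

So we may assume that $G_0(M)=\operatorname{tr}M$ outside a bounded set. Let $G(M)=G_0(M-M_0)$, where $M_0$ is trace-free and so large that $G=\operatorname{tr}$ on $\{|M|\le1\}$. Then
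$$v_0=w+\tfrac12\,x\cdot M_0x$$
solves $G(D^2v_0)=0$.

Let $A$ be any smooth, periodic, uniformly elliptic matrix field. Joining once more, we obtain $F(M,y)$ that equals $G(M)$ on a ball containing $\{|M|\le1\}$ and the range of $D^2v_0$, and equals $\operatorname{tr}(A(y)M)$ for large $|M|$. On that ball the corrector vanishes, so $\bar F=G$ there. Thus $\bar F(D^2v_0)=0$. The Hessian $D^2v_0$ is $0$-homogeneous and nonconstant, so it is not in VMO. The hypothesis of [K] therefore fails.

On the other hand, comparison of the cell problems gives $|\bar F(M)-\operatorname{tr}(\bar AM)|\le C$ for all $M$, where $\bar A$ is the effective matrix of $A$. By the linear theory, every solution of $\bar F(D^2v)=0$ in $B_1$ satisfies
$$\|D^2v\|_{L^p(B_{1/2})}\le C_p\big(\|v\|_\infty+1\big).$$
If $\|v\|_\infty$ is below a fixed threshold, Savin's small perturbation theorem [S] gives $|D^2v|\le1$ in $B_{3/4}$. Then $v$ is harmonic there, so the additive constant is not needed. Above the threshold, that constant is bounded by a multiple of $\|v\|_\infty$. Hence (a) holds for every finite $p$.
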